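\documentclass[10pt,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Ballistic annihilation with superimposed diffusion in one dimension:\\ Proof of the $t^{-3/4}$ law and its exact amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the reaction $A+A\to\emptyset$ on a one-dimensional lattice, where each particle hops in a fixed direction, right or left with probability $1/2$, under asynchronous updating. Scaling arguments and simulations have indicated that the concentration decays as $t^{-3/4}$. We prove this law and determine its amplitude: for unit hopping rate and every initial concentration, $c(t)\sim\Gamma(1/4)\,t^{-3/4}/(2\pi^{3/2})$. We also obtain a scaling function for the fractal arrangement of the survivors, and show that the persistence probability of a bond decays as $1/t$. The proof rests on a Wiener--Hopf factorization which remains exact in the presence of diffusion.
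\end{abstract}

\maketitle

\section{Introduction}

In one dimension, the kinetics of an irreversible reaction depends strongly on how the reactants move \cite{book}. For $A+A\to\emptyset$, the rate equation $\dot c=-Kc^2$ predicts a decay as $1/t$. Diffusing particles instead give $t^{-1/2}$ \cite{spouge}. So do ballistic particles with two equally likely velocities $\pm v$ \cite{EF}, in that case because of fluctuations in the initial excess of one velocity over the other.

Ben-Naim, Redner and Krapivsky \cite{BRK} found that the two mechanisms together produce a faster decay,
\begin{equation}
c(t)\propto v^{-1/2}D^{-1/4}t^{-3/4},
\label{old}
\end{equation}
where $D$ is the diffusion constant. Biswas, Larralde and Leyvraz \cite{BLL} explained this by placing the survivors on a fractal of dimension $1/2$ with cutoffs $\sqrt t$ and $t$, and related the later stages to annihilation from fractal initial data \cite{alemany}. Equation (\ref{old}) is the central result of the review by Biswas and Leyvraz \cite{BL}.

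These works rely on dimensional analysis, scaling assumptions and simulation. To our knowledge the exponent has not been proved, and the amplitude has not been derived. Exact results for ballistic annihilation, including the rigorous solution of the three-velocity model \cite{HST}, concern deterministic motion. Those for annihilating random walks (see \cite{PTZ} for recent work) concern particles with a common law of motion. In the mixed problem the excess of right movers over left movers is not conserved, and the dynamics is not monotone in the initial condition.

In this article we prove (\ref{old}), with its amplitude, for the asynchronous lattice model of \cite{BLL,BL}. Several ingredients have classical counterparts. Pure ballistic annihilation is governed by the minima of a random walk \cite{EF,BF}, and our factorization imitates the decomposition of a walk at its minimum \cite{feller}. The use of a surviving particle to separate left from right appears in \cite{piasecki}. Parity duality is standard for annihilating walks \cite{griffeath}, and so is following the effect of one added particle (see for instance \cite{CRS}).

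Section \ref{sec:model} describes the model and the results. Section \ref{sec:finite} derives exact identities for finite systems, which Section \ref{sec:half} applies to the half-line. Section \ref{sec:full} obtains the concentration, and the last section contains our conclusions.

\section{Ballistic annihilation with superimposed diffusion}
\label{sec:model}

\subsection{Description of the model and results}

Fix $0<\rho\le1$. Initially each site of $\mathbb Z$ independently holds a right mover with probability $\rho/2$, holds a left mover with probability $\rho/2$, or is empty. Every particle jumps one step in its own direction at rate one. If it lands on an occupied site, both particles disappear, whatever their directions. This is the asynchronous update rule on an infinite lattice, with time measured in Monte Carlo steps. Let $c(t)$ be the probability that a given site is occupied at time $t$.

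\begin{theorem}\label{main}
For every $0<\rho\le1$, as $t\to\infty$,
\begin{equation}
c(t)=\mathcal A\,t^{-3/4}\left[1+O(t^{-1/500})\right],\qquad
\mathcal A=\frac{\Gamma(1/4)}{2\pi^{3/2}}=0.3255\ldots
\label{result}
\end{equation}
\end{theorem}

In our units $v=1$ and $D=1/2$, so the prefactor in (\ref{old}) is $2^{-1/4}\mathcal A$. We have not tried to optimize the error term.

Let $\Pi_t(m)$ be the probability that $m$ consecutive sites contain an odd number of right movers at time $t$. Let $g$ be a standard Gaussian variable.

\begin{theorem}\label{second}
(a) For fixed $\lambda>0$, as $t\to\infty$,
\begin{equation}
\Pi_t\big(\lfloor\lambda\sqrt{2t}\rfloor\big)\sim\frac{\Phi(\lambda)}{\pi(2t)^{1/4}},\qquad
\Phi(\lambda)=\E\left[\operatorname{sgn}(\lambda+g)\,|\lambda+g|^{1/2}\right].
\end{equation}
(b) There is a finite constant $\zeta=\zeta(\rho)\ge1$ such that the probability that no particle crosses a given bond up to time $t$ is asymptotic to $\zeta^2/(\pi t)$.
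\end{theorem}

The function $\Phi$ is linear near zero and grows as $\lambda^{1/2}$ at infinity. It thus describes the crossover, at distances of order $\sqrt t$, to the fractal of dimension $1/2$ proposed in \cite{BLL}.

\subsection{Free paths and defects}

Attach two independent Poisson clocks of rate one, marked $+$ and $-$, to each site. When the $+$ clock rings, a right mover on that site jumps; the $-$ clock acts likewise on left movers. For $I\subset\mathbb Z$, \emph{the system $I$} is the process obtained with the same clocks by keeping only the particles initially in $I$. Bond $k$ joins the sites $k$ and $k+1$.

The \emph{free path} $X_k^\pm(t)$ starts at $k$ and obeys the $\pm$ clocks, ignoring all particles. A particle follows its free path until it is annihilated. Free paths of the same direction are independent Poisson processes until they meet, and then merge.

Constants $C,c>0$ may depend on $\rho$. A quantity is \emph{negligible} if it decays faster than every power of the large parameter, $n$ or $t$. Put
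\[
w(n)=\lceil\sqrt n\,\log n\rceil .
\]
We use four elementary facts.

(F1) Outside a negligible event, any given polynomial number of free paths stay within $w(n)/2$ of their straight lines of slope $\pm1$ for a time $5n$. The same bound holds for their passage times. These are Poisson tail bounds, and we discard such events without further comment.

(F2) Two systems which agree initially on the sites $>k$ agree at time $t$ on the sites $>X_k^+(t)$. The evolution there uses only clocks on or to the right of the path. Indeed, any jump into this region from the left also moves the path onto the affected site. The mirror statement holds for $X_k^-$.

(F3) If a particle is added at an empty site $k$, the old and new systems differ at all times at exactly one site. There one of them has an extra particle, the \emph{defect}. When the defect collides, its partner survives in the other system and becomes the defect. By (F2) the defect never passes $X_k^+$.

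(F4) Outside a negligible event, $4w(t)$ free paths started from consecutive sites in the same direction occupy fewer than $2j$ sites at time $t$, where $j=\lceil\log^2t\rceil$. Otherwise there are $j$ pairs of initially adjacent paths, all $2j$ of which remain distinct. One such pair stays apart with probability at most $C/\sqrt t$. Independence before meeting therefore gives the bound $\binom{4w(t)}{j}(C/\sqrt t)^j\le(C'/\log t)^j$.

\section{Finite systems: An exact factorization}
\label{sec:finite}

\subsection{Uncrossed bonds}

We call the system $(a,b]$ a \emph{block}. Let $M(a,b)$ be its initial number of particles. Let $N^-(a,b)$ be the number of its left exits (jumps across bond $a$), and $N^+(a,b)$ that of its right exits (jumps across bond $b$). For the block $(0,n]$ we write $M_n$ and $N_n^\pm$. A particle which has left never acts on the block again, so disjoint blocks are independent. Moreover,
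\begin{equation}
M\equiv N^-+N^+\pmod 2 .
\label{parity}
\end{equation}

A bond $k\in[a,b]$ is a \emph{cut} of the block if no particle ever crosses it. The two sides of a bond evolve separately until its first crossing. Hence
\begin{equation}
k\text{ is a cut of }(a,b]\iff N^+(a,k)=0\text{ and }N^-(k,b)=0 .
\label{cut}
\end{equation}

\begin{lemma}\label{exists}
If a bond $k\in[a,b]$ is uncrossed, or is last crossed leftwards, then the block $(a,b]$ has a cut in $[k,b]$. In particular, every block has a cut.
\end{lemma}

\begin{proof}
Suppose bond $k$ is last crossed leftwards and bond $k+1$ is last crossed rightwards. Both jumps start from site $k+1$, which is empty after the earlier one. The particle making the later jump must therefore enter that site across the bond of the earlier jump, a contradiction. So bond $k+1$ is also uncrossed or last crossed leftwards. Now iterate, noting that bond $b$ cannot be crossed leftwards. Since bond $a$ cannot be crossed rightwards, we may always start from $k=a$.
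\end{proof}

\subsection{Generating functions}

A block is \emph{closed} if it has no exits. It is an \emph{L-block} if its only cut is its right end, and an \emph{R-block} if its only cut is its left end. The empty block is of all three kinds. Define
\[
q_n=\Prob(N_n^-=0),\qquad z_n=\Prob((0,n]\text{ is closed}),\qquad l_n=\Prob((0,n]\text{ is an L-block}).
\]
By reflection, $q_n$ is also the probability of no right exit, and $l_n$ that of an R-block. We write $Q(x),Z(x),L(x)$ for the generating functions, and $Q_n,Z_n,L_n$ for the sums over the indices $0,\dots,n$. For $0\le y\le1$ put
\[
F_y(x)=\sum_n\E\big[y^{N_n^-}\big]x^n,\qquad
\tilde F_y(x)=\sum_n\E\big[(-1)^{N_n^+}y^{N_n^-}\big]x^n,\qquad
L_y(x)=\sum_n\E\big[y^{N_n^-};\text{L-block}\big]x^n .
\]
Finally let $\mu=1-2\rho\in[-1,1)$, so that $\E(-1)^{M_n}=\mu^n$.

\begin{lemma}
For $0\le x<1$ and $0\le y\le1$,
\begin{gather}
Q(x)=Z(x)L(x),\qquad Q(x)^2=\frac{Z(x)}{1-x},\label{WH}\\
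\sqrt{1-x}\;F_y(x)=\sqrt{1-\mu x}\;\tilde F_y(x)=L_y(x)\sqrt{Z(x)} .\label{key}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{cut}), the first cut of $(0,n]$ is $k$ exactly when $(0,k]$ is an L-block and $N^-(k,n)=0$. The left exits are then those of $(0,k]$. Lemma \ref{exists} gives $F_y=L_yQ$, and in particular $LQ=1/(1-x)$. A block without left exits splits at its last cut into a closed block and an R-block, so $Q=ZL$. This proves (\ref{WH}).

Repeat both decompositions with the additional weight $(-1)^M$, indicated by a tilde on $Q$ and $L$. Closed blocks have even $M$. Hence $\tilde L\tilde Q=1/(1-\mu x)$ and $\tilde Q=Z\tilde L$, so that $\tilde Q=\sqrt{Z/(1-\mu x)}$, the sign being fixed by $\tilde Q(0)=1$. In a block without left exits, $M\equiv N^+$ modulo $2$. The decomposition at the first cut therefore gives $\tilde F_y=L_y\tilde Q$. Together with $F_y=L_yQ$, this proves (\ref{key}).
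\end{proof}

At $y=1$, Eq.~(\ref{key}) determines the parity of the number of right exits exactly:
\begin{equation}
\E(-1)^{N_n^+}=\alpha_n,\qquad \sum_n\alpha_nx^n=\frac1{\sqrt{(1-x)(1-\mu x)}} .
\label{alpha}
\end{equation}
The binomial series gives
\begin{equation}
\alpha_n=O(n^{-1/2}),\qquad \sum_{k\le n}\alpha_k=2\sqrt{\frac{n}{\pi(1-\mu)}}+O(1).
\label{alphasum}
\end{equation}
For $|\mu|<1$ the factor $(1-\mu x)^{-1/2}$ has exponentially decaying coefficients. For $\mu=-1$ one expands $(1-x^2)^{-1/2}$ directly.

\section{The semi-infinite system}
\label{sec:half}

By (\ref{WH}), the sums $Q_n$ grow as $\sqrt n$ provided $Z(1)<\infty$. Proving this finiteness is the main task of this section.

Let $\tau_k$ be the time of the first exit from the system $(k,\infty)$, and put $u(t)=\Prob(\tau_0>t)$. In the full system, a bond remains uncrossed up to time $t$ exactly when neither adjacent half-line has had an exit. This has probability $u(t)^2$.

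Let $K(t)$ count the exits from $(0,\infty)$ up to time $t$. Let $\theta_n$ be the time at which $X_n^-$ crosses bond $0$; these times are nondecreasing in $n$. By (F2):

(E) All left exits of $(0,n]$ occur by time $\theta_n$. Before time $\theta_{n+1}$, they coincide with those of $(0,n']$ for every $n\le n'\le\infty$.

\subsection{A rough bound}

\begin{lemma}\label{rough}
For $n\ge1$, $Z_n\le Cn^{5/6}$ and $Q_n\le Cn^{11/12}$.
\end{lemma}

\begin{proof}
Call a bond of the full system intact if it is uncrossed up to time $2m$. The event that $i$ is the first intact bond in $[0,m]$ has the form $\Lambda_i\cap\{\tau_i>2m\}$, where $\Lambda_i$ depends on the sites $\le i$. These events are disjoint, so $\sum_i\Prob(\Lambda_i)u(2m)\le1$.

Suppose $i$ is the first intact bond and $k\in[i,m]$ is intact. Then $\Lambda_i$ holds, $(i,k]$ has no exit by time $2m$, and $\tau_k>2m$. These three events are independent, and the second has probability at most $z_{k-i}+O(e^{-cm})$. Summing over $i$ and $k$ bounds the mean number of intact bonds:
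\begin{equation}
(m+1)\,u(2m)^2\le Z_m+O(e^{-cm}).
\label{r1}
\end{equation}

Conversely, a closed block $(0,n]$ has no exit on either side by time $n/4$. Up to an error $O(e^{-cn})$, these two conditions depend only on its first and last thirds, and each has probability $u(n/4)$. A closed block must also have even $M_n$. For $\rho<1$ the middle third makes this parity uniform up to $O(e^{-cn})$. For $\rho=1$, one of $z_n,z_{n+1}$ vanishes. In either case,
\begin{equation}
z_n+z_{n+1}\le u(n/4)^2+O(e^{-cn}).
\label{r2}
\end{equation}
Combining (\ref{r1}) and (\ref{r2}),
\[
Z_n\le C+\frac12\sum_{k=1}^n\frac{Z_{\lfloor k/8\rfloor}}{\lfloor k/8\rfloor+1}.
\]
If $Z_m\le B(m+1)^{5/6}$ for $m<n$, the right side is at most $C+\frac{3\sqrt2}{5}Bn^{5/6}$. Since $3\sqrt2/5<1$, induction gives the first bound for large $B$.

Finally, (\ref{WH}) says that
\begin{equation}
\sum_{k=0}^mq_kq_{m-k}=Z_m .
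\label{conv}
\end{equation}
Hence $Q_n^2\le(2n+1)Z_{2n}$, which gives the second bound.
\end{proof}

\subsection{The effect of one more site}

Set $\gamma=1/25$, and define
\[
\Delta_n=\E\Big[2^{-\min(N_{n-1}^-,N_n^-)};\,N_{n-1}^-\ne N_n^-\Big],\qquad \phi(t)=\E\,2^{-K(t)} .
\]

\begin{lemma}\label{site}
As $n\to\infty$,
\[
\sum_{m=n}^{2n}\Delta_m\le Cn^{1/2-\gamma}\phi(n/2)+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a change in $N^-$ excludes right exits.} Suppose $N^-_{m-1}\neq N^-_m$. Then site $m$ initially holds a left mover, and the defect it creates eventually crosses bond $0$.

Assume that a right mover crosses bond $m-1$ in one of the two systems. Until that jump the defect cannot pass to its left: if they share a site, the defect is that right mover, and they travel together. After the jump the defect is thus at a site $\ge m$. Neither system then has a left mover at such a site, because the added particle has either left site $m$ or has just been annihilated. The defect therefore never returns, a contradiction. It follows that $N^+_{m-1}=N^+_m=0$.

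By (E), the left exits of the two systems differ by a single exit at time $\theta_m$. If this exit belongs to $(0,m-1]$, then $\theta_{m-1}=\theta_m$. Consequently
\begin{equation}
\Delta_m\le2(e_{m-1}+e_m),\qquad e_m=\E\big[2^{-N_m^-};\,N_m^+=0,\text{ left exit at }\theta_m\big].
\label{s1}
\end{equation}

\emph{Step 2: reduction to L-blocks.} Write $w=w(n)$, and omit negligible terms. By (F1), $|\theta_m-m|<w/2$ for all $m\le3n$. On the event defining $e_m$, let $i$ be the first cut. The exit at $\theta_m$ comes from $(0,i]$, so $\theta_i=\theta_m$ and $m-i<w$. The block $(i,m]$ is closed. Thus
\begin{equation}
\sum_{m=n-1}^{2n}e_m\le Z_w\sum_{i=n-w}^{2n}g_i,\qquad g_i=\E\big[2^{-N_i^-};\text{ L-block with an exit at }\theta_i\big].
\label{s2}
\end{equation}

\emph{Step 3: comparison with the half-line.} Take the event defining $g_i$. Require in addition that $N^-(i,i+k)=0$, for a given $k\in[w,4w]$. This is independent and has probability $q_k$. Then $i$ is the first cut of $(0,i+k]$, and $\theta_i<\theta_{i+k}$. By (E), the half-line has its $N_i^-$-th exit at time $\theta_i>n/2$.

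A given exit of the half-line arises in this way from at most $5w$ pairs $(i,k)$. Indeed, its time fixes $i$ to within $w/2$, which leaves at most $5w$ values of $i+k$. Each value determines $i$, as the first cut of $(0,i+k]$. Therefore
\begin{equation}
\sum_{i=n-w}^{2n}g_i\sum_{k=w}^{4w}q_k\le5w\,\E\sum_{j>K(n/2)}2^{-j}=5w\,\phi(n/2).
\label{s3}
\end{equation}
On the other hand, summing (\ref{conv}) over $2w\le m\le4w$ gives
\[
2wZ_w\le2Q_{2w}\sum_{k=w}^{4w}q_k .
\]
With (\ref{s2}) and (\ref{s3}), this yields $\sum_me_m\le5Q_{2w}\,\phi(n/2)$. Lemma \ref{rough} gives $Q_{2w}\le Cn^{11/24}\log n\le C'n^{1/2-\gamma}$, and (\ref{s1}) completes the proof.
\end{proof}

\subsection{Asymptotic behaviour}

\begin{lemma}\label{asym}
The constant $\zeta=\sqrt{Z(1)}\ge1$ is finite, and
\begin{equation}
Q_n=2\zeta\sqrt{\frac n\pi}\left[1+O(n^{-\gamma})\right],\quad
L_n=\frac2\zeta\sqrt{\frac n\pi}\left[1+O(n^{-\gamma/2})\right],\quad
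u(t)=\frac{\zeta}{\sqrt{\pi t}}\left[1+O(t^{-\gamma/3})\right].
\label{QLu}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: summability of $\Delta_m$.} Write
\[
V_y(x)=(1-\mu x)\tilde F_y(x)=1+\sum_{m\ge1}d_m(y)x^m .
\]
By (\ref{parity}) and the independence of site $m$ from the preceding block,
\[
d_m(y)=\E\Big[(-1)^{M_m}\big((-y)^{N_m^-}-(-y)^{N_{m-1}^-}\big)\Big].
\]
Hence $|d_m(y)|\le2\Delta_m$ for $0\le y\le1/2$. Let $H(x)=\sqrt{1-x}\,F_{1/2}(x)$. By (\ref{key}), $H$ is increasing, satisfies $H\ge\sqrt Z\ge1$, and obeys
\begin{equation}
H(x)=\frac{V_{1/2}(x)}{\sqrt{1-\mu x}}\le C\Big(1+\sum_m\Delta_mx^m\Big).
\label{H}
\end{equation}

Property (E) gives $N_m^-\le K(\theta_m)+1$. Thus $\phi(n/2)\le2\,\E\,2^{-N_m^-}+O(e^{-cn})$ for $m\le n/4$. Averaging over these $m$,
\begin{equation}
\phi(n/2)\le Cn^{-1/2}H(1-1/n).
\label{phi}
\end{equation}
Now take $x=1-1/n'$. Since $\phi$ decreases and $H$ increases, (\ref{phi}) implies $\phi(n/2)\le C\min(n,n')^{-1/2}H(x)$. Also $x^n\le e^{-n/n'}$. Lemma \ref{site} therefore gives, uniformly in $n'$,
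\[
\sum_{m=n}^{2n}\Delta_mx^m\le Cn^{-\gamma}H(x).
\]
Sum this over $n=n_0,2n_0,4n_0,\dots$ and insert it in (\ref{H}). We obtain $H(x)\le Cn_0+Cn_0^{-\gamma}H(x)$. A large fixed $n_0$ shows that $H$ is bounded, so $\zeta<\infty$. Returning to (\ref{phi}) and Lemma \ref{site},
\begin{equation}
\sum_{m\ge n}\Delta_m=O(n^{-\gamma}).
\label{tail}
\end{equation}

\emph{Step 2: $Q_n$ and $L_n$.} A nonempty L-block has a left exit, so $L_y=1$ at $y=0$. Equation (\ref{key}) then reads
\[
Q(x)=V_0(x)\sum_n\alpha_nx^n,\qquad Z(x)=\frac{V_0(x)^2}{1-\mu x}.
\]
In particular $V_0(1)=\zeta\sqrt{1-\mu}$. The estimate for $Q_n$ follows by convolution from (\ref{alphasum}) and (\ref{tail}), since $\sum_{m\le n}m|d_m(0)|=O(n^{1-\gamma})$.

Equation (\ref{tail}) also gives $Z(1)-Z(x)=O((1-x)^\gamma)$. As $z_n\ge0$, this implies $\zeta^2-Z_n=O(n^{-\gamma})$. From $Q=ZL$ we have
\[
Q_n/\zeta^2\le L_n\le Q_{n+h}/Z_h .
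\]
The choice $h=\lceil\sqrt n\rceil$ gives the estimate for $L_n$.

\emph{Step 3: $u(t)$.} For $n\le m\le2n$ and $w=w(n)$ we claim that, up to negligible terms,
\begin{equation}
q_m\le u(m-w),\qquad u(m+w)\le q_m+\sum_{k=m+1}^{m+w}\Delta_k .
\label{sandwich}
\end{equation}
The first inequality follows from (E). For the second, suppose $\tau_0>m+w$, and let $m'<m+w$ be the largest index with $\theta_{m'}=\theta_m$. By (E), every left exit of $(0,m']$ is an exit of the half-line before time $m+w$. Hence $N_{m'}^-=0$. So either $N_m^-=0$, or $N_{k-1}^-\ne N_k^-=0$ for some $k\in(m,m']$. This proves (\ref{sandwich}).

Average (\ref{sandwich}) over $n<m\le n+h$, with $h=\lceil n^{1-\gamma/2}\rceil$. The average of $q_m$ is $\zeta(\pi n)^{-1/2}[1+O(n^{-\gamma/2})]$. By (\ref{tail}), the terms $\Delta_k$ contribute $O(wn^{-\gamma}/h)=O(n^{-1/2-\gamma/3})$. Monotonicity of $u$ finishes the proof.
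\end{proof}

Squaring the estimate for $u(t)$ proves Theorem \ref{second}(b).

\section{The infinite system: Decay of the concentration}
\label{sec:full}

\subsection{Screened sites}

Fix a large time $t$, and write $w=w(t)$. A left mover \emph{meets} $X_k^+$ if, coming from its right, it arrives at the same site as the path, through a jump of either one. We call site $k$ \emph{screened} if it initially holds a right mover and no left mover meets $X_k^+$ up to time $t$.

By (F2), this event depends only on the sites $\ge k$, and is the same in all systems containing $[k,\infty)$. Every right mover alive at time $t$ started from a screened site. The converse can fail, since the particle may be annihilated by another right mover.

Let $\psi(\ell)$ be the probability that $(0,\ell]$ contains a screened site. The unknown constant $\zeta$ cancels from this quantity.

\begin{lemma}\label{hit}
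Uniformly for $1\le\ell\le t^{2/3}$,
\begin{equation}
\psi(\ell)=\frac2\pi\sqrt{\frac{\ell}{2t}}\,\left[1+O(\ell^{-\gamma/4})\right].
\end{equation}
\end{lemma}

\begin{proof}
Suppose $k\in(0,\ell]$ is screened, and let $i$ be the first cut of $(0,k-1]$. In the system $(i,\infty)$, the left movers from sites $>k$ remain to the right of $X_k^+$ until time $t$. By (F1) they cannot cross bond $k-1$ by time $2t-2w$. Until then the sites in $(i,k-1]$ evolve as an isolated block, which has no left exit. Thus $(0,i]$ is an L-block and $\tau_i>2t-2w$. These events are independent, so up to a negligible term
\[
\psi(\ell)\le L_\ell\,u(2t-2w).
\]

For the lower bound, let $n\ge2t+\ell+2w$, and suppose that $(k-1,n]$ is an R-block, with $1\le k\le\ell$. By Lemma \ref{exists}, each of its bonds $k,\dots,n$ is last crossed rightwards. In particular, site $k$ holds a right mover.

Assume a left mover of this block meets $X_k^+$ at a site $\xi$. All right movers of the block lie on or to the right of this path, so none remains at a site $\le\xi$ after the meeting. Nor has any crossed bond $\xi$ while the left mover was at $\xi$. Bond $\xi$ is therefore uncrossed or last crossed leftwards, a contradiction. By (F1) and (F2), the sites beyond $n$ do not affect $X_k^+$ or its right neighbour before time $t$. Hence $k$ is screened.

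Apply this when $k-1$ is the last cut of $(0,n]$. Up to a negligible term,
\[
\psi(\ell)\ge\sum_{k=1}^{\ell}q_{k-1}\,l_{n-k+1}.
\]
Average over the first $\lceil t^{1-\gamma/4}\rceil$ admissible values of $n$. By (\ref{QLu}), the average of $l_{n-k+1}$ is $(\zeta\sqrt{2\pi t})^{-1}[1+O(t^{-\gamma/4})]$. Inserting (\ref{QLu}) in the two bounds proves the lemma.
\end{proof}

\subsection{The parity of the number of survivors}

Put $s=\lfloor t^{2/3}\rfloor$. Let $Y$ be the displacement, after time $t-s$, of a walk which jumps in each direction at rate one.

\begin{lemma}\label{par}
Uniformly for $1\le m\le w/4$,
\begin{equation}
\Pi_t(m)=\frac1{\pi\sqrt{2t}}\,\E\left[\operatorname{sgn}(m+Y)\,|m+Y|^{1/2}\right]+O\big(m\,t^{-3/4-1/500}\big).
\label{Pi}
\end{equation}
\end{lemma}

\begin{proof}
Let $I=(\lfloor t\rfloor,\lfloor t\rfloor+m]$, and set
\[
W=\lceil t^{1/2+1/200}\rceil,\qquad \eta=t^{-1/4-1/400}\log t .
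\]
Let $G$ be the event that $(3w,W]$ contains a screened site.

\emph{Step 1: we may assume $G$.} Let $B$ be the event that $(-w,3w]$ contains a screened site but $(4w,W]$ does not. By Lemma \ref{hit},
\begin{equation}
\Prob(B)\le\psi(W+w)-\psi(W-4w)=O(\eta).
\label{B}
\end{equation}
Fix $\xi\in I$, and consider the event that $\xi$ holds a right mover at time $t$ and $G$ fails. Each of its translates by $1,\dots,w$ sites implies $B$. By (F4), at most $C\log^2t$ of these translates occur together. They all have the same probability, which is therefore $O(\eta\log^2t/w)$. Restricting to $G$ thus changes $\Pi_t(m)$ by $O(m\eta\log^2t/w)$.

\emph{Step 2: duality between times $s$ and $t$.} Consider the tube
\[
\mathcal T=\{(\xi,r):\ |\xi-r|\le w,\ s<r\le t\}.
\]
On $G$ it contains no left mover. Those starting beyond $W$ stay to the right of the free path of a screened site $>3w$. The others stay at sites $\le W$, and $W\ll s$. The same reasoning shows:

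(S) On $G$, a right mover which starts in $(-2w,2w]$ and is alive at time $s$ has a screened origin.

Let $J$ be the set of sites from which a right-moving free path, started at time $s$, ends in $I$ at time $t$. Traced backwards from $I$, this set is an interval whose two ends independently jump left at rate one, until it becomes empty. By (F1), $J$ is determined by the $+$ clocks in $\mathcal T$. If nonempty, it has the form $(s+a,s+b]$ with $-w\le a<b\le w$.

Two right movers which annihilate after time $s$ have free paths that merge. So at time $s$ they are either both in $J$ or both outside it. On $G$, the number of right movers in $I$ at time $t$ therefore has the parity of their number in $J$ at time $s$.

Let $O_{a,b}$ be the event that $(s+a,s+b]$ contains an odd number of right movers at time $s$. It does not depend on the clocks in $\mathcal T$. Neither does $G$, outside a negligible event: by (F2) it uses only clocks on or to the right of $X_{3w}^+$. We conclude that
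\begin{equation}
\Pi_t(m)=\sum_{-w\le a<b\le w}\Prob\big(J=(s+a,s+b]\big)\,\Prob(O_{a,b}\cap G)+O\Big(\frac{m\eta\log^2t}{w}\Big).
\label{dec}
\end{equation}

\emph{Step 3: the parity at time $s$.} We show that, uniformly in $a$ and $b$,
\begin{equation}
\Prob(O_{a,b}\cap G)=\tfrac12\psi(b-a)+O(\eta)=\frac1\pi\sqrt{\frac{b-a}{2t}}+O(\eta).
\label{half}
\end{equation}
The second equality is Lemma \ref{hit}. For the first, put $w'=w(s)$ and $a_0=a-w'$. The two edge intervals $(a-w',a+w']$ and $(b-w',b+w']$ contain a screened site with probability at most $2\psi(2w')=O(\eta)$. Suppose they do not, and that $G$ holds. By (S) and (F1), $O_{a,b}$ then requires a screened site in $(a+w',b-w']$. Let $k$ be the largest one.

Let $\nu(i)$ count the right movers of the system $(i,\infty)$ which are at sites $\le s+b$ at time $s$. At that time the system $(a_0,\infty)$ agrees with the full system on the sites $>s+a$. It has no right mover at sites $\le s+a$, because by (S) such a particle would come from a screened site in the first edge interval. Thus $O_{a,b}$ holds exactly when $\nu(a_0)$ is odd. We claim that
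\begin{equation}
\nu(a_0)\equiv\nu(k-1)+N^+(a_0,k-1)\pmod2 .
\label{nu}
\end{equation}

To see this, add the particles of $(a_0,k-1]$ one at a time to the system $[k,\infty)$. By (F3), each defect is at a site $\le X_k^+(s)\le s+b$ at time $s$. The total number of particles at sites $\le s+b$ therefore changes by $M(a_0,k-1)$ modulo $2$.

Since $k$ is screened, the left movers from sites $>k$ behave identically in the two systems, and none crosses bond $k-1$. Those from $(a_0,k-1]$ behave as in the isolated block, and by time $s$ they have all exited or been annihilated. After exiting they can only annihilate one another. The number of left movers at sites $\le s+b$ thus changes by $N^-(a_0,k-1)$ modulo $2$. Subtracting and using (\ref{parity}) proves (\ref{nu}).

We have shown that $O_{a,b}\cap G$ differs, by probability $O(\eta)$, from the event that $k$ exists, $G$ holds, and the right side of (\ref{nu}) is odd. Now $G$, $\nu(k-1)$, and the event that the largest screened site in $(a+w',b-w']$ equals a given $k$ all depend only on the sites $\ge k$. The variable $N^+(a_0,k-1)$ is independent of them. By (\ref{alpha}) and (\ref{alphasum}), it is odd with probability $\frac12+O(w'^{-1/2})$. Summing over $k$,
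\[
\Prob(O_{a,b}\cap G)=\tfrac12\,\Prob\big(G,\ (a+w',b-w']\text{ contains a screened site}\big)+O(\eta).
\]
Dropping $G$ costs $O(\eta)$ by (\ref{B}), and so does restoring the interval $(a,b]$. This proves (\ref{half}).

\emph{Step 4: the length of $J$.} The length $|J|$ is the position at time $t-s$ of a symmetric walk, started at $m$ and absorbed at zero, which jumps in each direction at rate one. The reflection principle gives
\[
\Prob(J\ne\emptyset)\le Cm/\sqrt t,\qquad
\E\sqrt{|J|}=\E\left[\operatorname{sgn}(m+Y)\,|m+Y|^{1/2}\right].
\]
Substituting (\ref{half}) in (\ref{dec}) proves (\ref{Pi}).
\end{proof}

\subsection{The amplitude}

Take $m=\lfloor\lambda\sqrt{2t}\rfloor$ in (\ref{Pi}). The variable $Y$ has variance $2(t-s)$, and the central limit theorem gives Theorem \ref{second}(a).

For the concentration, reflection symmetry gives $c(t)=2\Pi_t(1)$. Put $r=t-s$. Then $\Prob(Y=k)=e^{-2r}I_k(2r)$, where $I_k$ is a modified Bessel function, and its recurrence relation yields
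\[
\Prob(Y=k-1)-\Prob(Y=k+1)=\frac kr\,\Prob(Y=k).
\]
Hence
\[
\E\left[\operatorname{sgn}(1+Y)\,|1+Y|^{1/2}\right]=\frac{\E|Y|^{3/2}}{2r}
=\sqrt{\frac2\pi}\;\Gamma(5/4)\,t^{-1/4}\left[1+O(t^{-1/4})\right].
\]
The last step uses $\E|g|^{3/2}=2^{3/4}\Gamma(5/4)/\sqrt\pi$ and the Berry--Esseen bound, with $Y$ truncated at $w$. Substitution in (\ref{Pi}) gives
\[
c(t)=\frac{2\,\Gamma(5/4)}{\pi^{3/2}}\,t^{-3/4}\left[1+O(t^{-1/500})\right].
\]
Since $\Gamma(5/4)=\Gamma(1/4)/4$, this proves Theorem \ref{main}.

\subsection{The case of a small bias}

Suppose now that the two directions have probabilities $1/2\pm\varepsilon$. The law $c(t)\sim\mathcal At^{-3/4}$ continues to hold whenever $t\to\infty$ and $\varepsilon\sqrt t\log t\to0$.

Indeed, outside a negligible event, the state of the origin at time $t$ depends only on the clocks and on the initial data in $[-2t,2t]$. Let $S$ be the excess of right movers in that interval. The logarithm of the likelihood ratio between the biased and unbiased initial data is $2\varepsilon S+O(\varepsilon^2t)$. Under either law, $|S|\le\sqrt t\log t$ outside a negligible event. The ratio therefore tends to one uniformly on the remaining event, which proves the claim.

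Up to logarithms, the first crossover thus cannot occur before the time $\varepsilon^{-2}$ predicted in \cite{BLL}.

\section{Conclusions}

We have proved the $t^{-3/4}$ law for asynchronous ballistic annihilation and found its amplitude, which does not depend on the initial concentration. The amplitude has a simple origin. A window of length $\ell$ contains a screened site with probability close to $(2/\pi)\sqrt{\ell/2t}$, as in the arcsine law for the minimum of a random walk. Such a window delivers an odd number of right movers half of the time. Diffusion selects the window, whose length satisfies $\E\sqrt\ell\propto t^{-1/4}$. The microscopic constant $\zeta$ survives in the persistence probability but cancels from the concentration.

Two questions remain open. Our factorization uses the fact that each particle hops in one direction only, so the proof does not cover biased walks with backward steps, or Brownian particles with drift. We expect the prefactor $2^{-1/4}\mathcal A$ in (\ref{old}) to hold for them as well. We have also not established the later regimes predicted in \cite{BLL,BL} for $\varepsilon\ne0$, namely the $t^{-1/4}$ decay and the second crossover at times of order $\varepsilon^{-4}$.

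\end{document}
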